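\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}

\begin{document}
\title{On correlation distribution of Niho-type decimations $d=s(p^m-1)+1$ without the GCD condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=p^m$. The cross-correlation distribution of the Niho-type decimation $d=3(q-1)+1$ is known when $\gcd(d,q^2-1)=1$. We remove this hypothesis and find the exact distribution for every $p$, every $m$ and every phase of the decimated sequence. The new cases rest on the third and fifth moments of Kloosterman sums twisted by a character of order five. For $d=s(q-1)+1$ with any fixed $s$, again in every characteristic and with no GCD condition, we determine all frequencies asymptotically, with the optimal error term when $p\nmid s(s-1)$. We also determine the exact set of correlation values for large $q$. This extends to all $s$ and $p$ the theorem of Helleseth, Katz and Li which settled Niho's last conjecture.
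\end{abstract}

\section{Introduction}
Let $p$ be a prime, $q=p^m$, and let $\alpha$ be a primitive element of $\gf(q^2)$. The absolute trace gives the $m$-sequence $\mathsf s(t)=\tr(\alpha^t)$ of period $q^2-1$. Its cross correlation with the $d$-decimation of phase $l$ is
\[C_{d,l}(\tau)=\sum_{t=0}^{q^2-2}\zeta_p^{\,\mathsf s(t+\tau)-\mathsf s(dt+l)},\qquad 0\le\tau\le q^2-2,\]
where $\zeta_p=\exp(2\pi\sqrt{-1}/p)$. The values of $C_{d,l}$ and their frequencies form the correlation distribution. If $\gcd(d,q^2-1)=1$, the phase is irrelevant. Otherwise the decimated sequences have a shorter period and the distribution depends on $l$.

Decimations $d=s(q-1)+1$ are said to be of Niho type. By the work of Niho \cite{Niho} and Rosendahl \cite{R}, their correlation values lie among the $2s$ numbers $(i-1)q-1$, $0\le i\le 2s-1$. The case $s=2$ is completely understood. For $s=3$, under the condition $\gcd(d,q^2-1)=1$, that is, $5\nmid q+1$, the distribution was found for $p=2$ in \cite{DobF,XiaLi}, for $p=3$ in \cite{XiaLi2}, and for $p\ge5$ by Xiong and Yan \cite{XY}. For $s=4$ and $p=2$, Helleseth, Katz and Li \cite{HKL} proved Niho's last conjecture, which says that certain values never occur, and Xiong and Yan \cite{XY4} recently computed the frequencies. The binary family $4s\equiv5\pmod{q+1}$ is treated in \cite{XLZH}, and \cite[Table 1]{CLXZ} lists further known cases. This leaves the following question.

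{\bf Problem.} Determine the distribution for $s=3$ when $5\mid q+1$. For general $s$ and $p$, which values occur, and how often?

Our first result completes the case $s=3$. Throughout the paper $\bar x=x^q$, and
\[U=\{x\in\gf(q^2):x\bar x=1\},\qquad c=\alpha^{l(q-1)}\in U,\qquad \rho=\#\{z\in U:z^5=c\}.\]
So $\rho=1$ if $5\nmid q+1$. If $5\mid q+1$, then $\rho=5$ or $0$ according as $5\mid l$ or not. We write $\delta_{i,j}$ for the Kronecker delta and $\leg{\cdot}{\cdot}$ for the Jacobi symbol.

\begin{theorem}\label{main}
Let $p$ be any prime, $m\ge1$, $d=3(q-1)+1$, and let $l$ be any integer. For $0\le i\le5$, the value $(i-1)q-1$ of $C_{d,l}(\tau)$ occurs $N_i-\delta_{i,\rho}$ times, where
\begin{align*}
N_0&=\tfrac12(q^2-q)-\tfrac16M+N_4+4N_5,& N_1&=\tfrac12M-4N_4-15N_5,\\
N_2&=\tfrac12(q^2+q)-\tfrac12M+6N_4+20N_5,& N_3&=\tfrac16M-4N_4-10N_5.
\end{align*}
If $p\ge5$, then
\begin{align*}
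M&=q^2-\leg q3q+2(\rho-1)(q+1)+\Omega-3L,\\
6N_4&=q+1-H+2L-3\rho\left(2-\leg q5-\leg q{15}\right)+5\delta_{p,5},\\
120N_5&=q^2-\left(6+4\leg q3\right)q-9-A_q+\left(5-\leg q3\right)(\rho-1)q+4\Omega\\
&\quad+10H-20L+\rho\left(35-20\leg q5-15\leg q{15}\right)-26\delta_{p,5}.
\end{align*}
If $p=3$, then $M=q^2-q+(\rho-1)(q+3)$, $N_4=0$ and
\[120N_5=q^2-6q+6-A_q+(\rho-1)(q+15).\]
If $p=2$, then $M=q^2-(-1)^mq+2(\rho-1)(q+1)+\Omega$, $6N_4=(1-(-1)^m)(q-2)$ and
\[120N_5=q^2+1-A_q+(1-(-1)^m)(10-6q)+4(\rho-1)q+4\Omega.\]
The sums $H,L,\Omega$ are defined in (\ref{HL}) and (\ref{Om}) and evaluated in Theorem \ref{eval}, and $A_q$ is given in Theorem \ref{K3}.
\end{theorem}

\begin{rmk}
If $5\nmid q+1$, then $\rho=1$ and $L=\Omega=0$, and we recover \cite{XiaLi,XiaLi2,XY}. In that case $H=-1-\lambda_q$ in the notation of \cite{XY}. For a given $p$, one computation with $m\le2$ determines the distribution for all $m$.
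\end{rmk}

The following tables are obtained from Theorem \ref{main}.

\begin{example}
Let $q=19$ and $\alpha^{18}=4+2\sqrt{-1}$. Then $A_q=-22$, and the frequencies of the six values are
\[\begin{array}{c|rrr|rrrrrr}
l\bmod5&H&L&\Omega&-20&-1&18&37&56&75\\\hline
0&20&0&8&110&165&55&25&0&5\\
\pm1&-10&15&73&125&125&85&15&10&0\\
\pm2&-10&-15&-77&125&135&55&45&0&0
\end{array}\]
\end{example}

\begin{example}
Let $q=64$. Then $A_q=-7$, $\Omega=-88(\rho-1)$, and the frequencies are
\[\begin{array}{c|rrrrrr}
&-65&-1&63&127&191&255\\\hline
5\mid l&1440&1635&600&390&0&30\\
5\nmid l&1490&1470&785&315&0&35
\end{array}\]
\end{example}

We now turn to arbitrary $s$. Put
\[n=2s-1,\qquad
\varepsilon=\begin{cases}-1&\text{if }s\equiv0\pmod{2p},\\ 1&\text{if }s\equiv1\pmod{2p},\\ 0&\text{otherwise.}\end{cases}\]

\begin{theorem}\label{asym}
Let $s\ge2$, $d=s(q-1)+1$ and $0\le i\le n$. For all $p$, $m$ and $l$, the value $(i-1)q-1$ of $C_{d,l}(\tau)$ occurs $\pi_iq^2+O(q^{3/2})$ times, where
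\[\pi_i=\frac1{i!}\left(\sum_{j=0}^{n-i}\frac{(-1)^j}{j!}+\varepsilon\,\frac{(-1)^{n-i-1}(n-i-1)}{(n-i)!}\right).\]
If $p\nmid s(s-1)$, the error is $O(q)$. The implied constants depend only on $s$.
\end{theorem}

The errors cannot all be $o(q)$, because $\sum_i i\pi_i=1$ while the corresponding moment is $q^2+q$ (Lemma \ref{mom}).

\begin{theorem}\label{spec}
Let $s\ge3$, with $s\ge5$ if $p=2$, and let $d=s(q-1)+1$. Define
\[\mathcal E=\begin{cases}
\{n-3,n-1,n\}&\text{if }s\equiv0\pmod{2p},\\
\{n-2,n-1\}&\text{if }s\equiv1\pmod{2p},\\
\{n-1\}&\text{if }s\equiv p\text{ or }p+1\pmod{2p},\\
\{n-1\}&\text{if $s$ is even, $p\mid n$ and $-2$ is not a square in $\gf(q)$},\\
\emptyset&\text{otherwise.}\end{cases}\]
For $i\in\mathcal E$ the function $C_{d,l}$ never takes the value $(i-1)q-1$. For every other $i$ with $0\le i\le n$ it does take this value, provided that $q$ exceeds a bound depending only on $s$.
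\end{theorem}

The omitted binary cases $s=3,4$ are covered by Theorem \ref{main} and \cite{XY4}. As examples, $5(2^m-1)+1$ is at most $8$-valued, $8(2^m-1)+1$ is at most $13$-valued, and $6(3^m-1)+1$ is at most $9$-valued, with equality for all large $m$.

Let us describe the proofs. As in \cite{XiaLi,XiaLi2,XY}, Theorem \ref{main} comes from four moments together with $N_4$ and $N_5$. Those papers use the GCD condition to rescale five elements of $U$ so that their product is $1$. Without it, every count acquires terms twisted by characters of order $5$. Even the third moment then involves a surface, which we fibre into curves of genus one with $j$-invariant $0$. For $N_5$, a dimension count in cohomology leaves three candidates for a twisted fifth moment, and a congruence modulo $5$ selects one. For Theorems \ref{asym} and \ref{spec} we compute the Galois group of Niho's polynomial in every characteristic and apply the classical Chebotarev method (see \cite{Cohen}). The error term $O(q)$ comes from the vanishing of an Albanese variety; compare the cohomological estimates of Sawin \cite{Sawin} for short intervals.

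Section \ref{pre} collects preliminary results. Section \ref{sec:dis} gives the moments and reduces Theorem \ref{main} to $N_4$ and $N_5$. We find $N_4$ in Section \ref{sec:N4}, study twisted Kloosterman sums in Section \ref{sec:Kl}, and find $N_5$ in Section \ref{sec:N5}. Theorems \ref{asym} and \ref{spec} are proved in Section \ref{sec:s}, and Section \ref{sec:con} says what remains open. Two technical computations are deferred to Section \ref{app} {\bf Appendix}.

\section{Preliminaries}\label{pre}
Let $\F$ be an algebraic closure of $\gf(q)$, let $\psi$ be the canonical additive character of $\gf(q)$ and, for odd $p$, let $\eta$ be its quadratic character, with $\eta(0)=0$.

\subsection{Character sums}
Let $\X$ be the group of characters $\chi$ of $U$ with $\chi^5=1$. It is trivial unless $5\mid q+1$. For $x\in U$ put
\begin{equation}\label{r}
r(x)=\#\{y\in U:y^5x=c\}=\sum_{\chi\in\X}\chi(x/c).
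\end{equation}
Then $r(\pm1)=\rho$, and $\sum_{x\in U}r(\pm x^j)=q+1$ if $5\nmid j$. For $p\ge5$ define
\begin{equation}\label{HL}
H=\sum_{\chi\in\X}\chi(c)^{-1}h(\chi),\qquad L=\sum_{1\ne\chi\in\X}\chi(c)^{-1}\ell(\chi),
\end{equation}
where
\[h(\chi)=\sum_{t\in U}\chi(t)\,\eta\big(32(t+\bar t)+61\big),\qquad \ell(\chi)=\sum_{x\in U}\chi\left(\frac{x^2(x+2)}{2x+1}\right).\]
A character $\kappa$ of $\gf(q^2)^*$ has the two Gauss sums
\[g(\kappa)=\sum_{x\in\gf(q)^*}\kappa(x)\psi(x),\qquad G(\kappa)=\sum_{x\in\gf(q^2)^*}\kappa(x)\psi(x+\bar x).\]
Put $J(\kappa)=g(\kappa)^2G(\kappa)/q$ and
\begin{equation}\label{Om}
\Omega=\sum_{\kappa\text{ of order }15}\kappa(c)^{-1}J(\kappa)\quad\text{if }q\equiv4\pmod{15},\qquad \Omega=0\quad\text{otherwise}.
\end{equation}

\begin{theorem}\label{eval}
\begin{itemize}
\item[(i)] If $p=5$, then $h(1)=(-1)^m$. If $p\ge7$, then $h(1)=\alpha_1^m+\alpha_2^m$, where $\alpha_1,\alpha_2$ are the Frobenius eigenvalues of the elliptic curve $y^2=x(x+3)(x-125)$ over $\gf(p)$.
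\item[(ii)] Let $5\mid q+1$, so that $q=q_0^k$ with $k$ odd and $q_0\in\{p,p^2\}$. Each $\chi\ne1$ and each $\kappa$ above is obtained from a character $\chi_0$ or $\kappa_0$ for $q_0$ by composing with the norm to $\gf(q_0^2)$. We have $J(\kappa)=J(\kappa_0)^k$ and, for $p\ge7$,
\[h(\chi)=D_k(h(\chi_0),q_0),\qquad \ell(\chi)=D_k(\ell(\chi_0),q_0),\]
where $D_k(x+y,xy)=x^k+y^k$ is the Dickson polynomial.
\end{itemize}
\end{theorem}
\begin{proof}
(i) For $y\in\gf(q)$, the equation $t+\bar t=y$ has $1-\eta(y^2-4)$ solutions in $U$. With $x=32y+61$ this gives $h(1)=-\sum_{x\in\gf(q)}\eta(x(x+3)(x-125))$, and both claims follow.

(ii) The formula for $J$ is the Davenport--Hasse theorem. The group $U$ is the set of $\gf(q)$-points of the norm one torus over $\gf(q_0)$, a curve of genus $0$. The sums $h$ and $\ell$ belong to tame characters of its function field, each ramified at exactly four geometric points. These are $0$, $\infty$ and the roots of $32t^2+61t+32$ (of discriminant $-375$) for $h$, and $0,\infty,-2,-1/2$ for $\ell$. By Weil's theorem each sum has the form $-\gamma_1^k-\gamma_2^k$ with $|\gamma_i|=\sqrt{q_0}$. Inverting the variable shows that the sums are real. Hence $\gamma_1\gamma_2=q_0$ or $\gamma_1+\gamma_2=0$, and either case gives the formula for odd $k$.
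\end{proof}

\begin{example}
For $q=4$, the two characters $\kappa$ extending a given $\chi\ne1$ have $J(\kappa)=1\pm\sqrt{-15}$. So for $p=2$ and $m\equiv2\pmod4$,
\[\Omega=(\rho-1)\left((1+\sqrt{-15})^{m/2}+(1-\sqrt{-15})^{m/2}\right).\]
\end{example}

We also need the point count on the K3 surface $\sum_{i=1}^5x_i=\sum_{i=1}^5x_i^{-1}=0$, due to Peters, Top and van der Vlugt \cite{Peter} (see also \cite[Appendix]{XY}). We state it in the equivalent form of a moment of $\mathrm{Kl}(t)=\sum_{x\in\gf(q)^*}\psi(x+t/x)$.

\begin{theorem}[\cite{Peter}]\label{K3}
We have
\[\sum_{t\in\gf(q)^*}\mathrm{Kl}(t)^5=4\leg q3q^3+(A_q+5)q^2+4q+1.\]
Here $A_q=(-1)^mq$ if $p=3$, and $A_q=q$ if $p=5$. Otherwise $A_q=\beta_1^m+\beta_2^m$, where $\beta_1,\beta_2$ are the roots of $T^2-A_pT+\leg p{15}p^2$ and, with $x,y$ integers,
\[A_p=\begin{cases}0&\text{if }\leg p{15}=-1,\\ 2x^2+2xy-7y^2&\text{if }p=x^2+xy+4y^2,\\ x^2+8xy+y^2&\text{if }p=2x^2+xy+2y^2.\end{cases}\]
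\end{theorem}

\subsection{Polynomials and the unit circle}
For $s\ge2$ and $a\in\gf(q^2)$ let
\[F_a(z)=z^{n}+az^s+c\bar az^{s-1}+c.\]
Let $N(a)$ be the number of distinct roots of $F_a$ in $U$, and let $N_i=\#\{a\in\gf(q^2):N(a)=i\}$.

We recall Niho's reduction \cite{Niho,R}. Put $a_0=\alpha^\tau$ and $b_0=-\alpha^l$. The cosets $x\,\gf(q)^*$ are indexed by $z=x^{q-1}\in U$, and the trace of $a_0x+b_0x^d$ to $\gf(q)$ is $b_0xz^{1-s}F_a(z)$ with $a=\bar a_0/b_0$. A coset contributes $q-1$ to $C_{d,l}(\tau)$ if this vanishes, and $-1$ otherwise. Therefore
\begin{equation}\label{niho}
C_{d,l}(\tau)=\sum_{x\in\gf(q^2)^*}\zeta_p^{\tr(a_0x+b_0x^d)}=(N(a)-1)q-1,
\end{equation}
and $a$ runs once through $\gf(q^2)^*$ as $\tau$ varies.

Let $F$ be a monic polynomial of odd degree $j$ whose multiset of roots lies in $\F^*$ and is stable under $\phi:z\mapsto z^{-q}$. For example, $F_a$ has this property. The fixed points of $\phi$ are the elements of $U$. Put $\Delta(F)=\mathrm{disc}(F)/F(0)^{j-1}$. If $F$ is squarefree, let $\sgn(F)$ be the sign of $\phi$ as a permutation of its roots. The use of this parity is due to \cite{HKL}.

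\begin{lemma}\label{sign}
Let $p$ be odd. Then $\Delta(F)\in\gf(q)$, and the following hold.
\begin{itemize}
\item[(i)] If $F$ is squarefree, then $\sgn(F)=(-1)^{(j-1)/2}\eta(\Delta(F))$.
\item[(ii)] If $j=3$ and $F$ has $\nu$ distinct roots in $U$, then the number of $(z_1,z_2,z_3)\in U^3$ with $F=\prod(z-z_i)$ is $2\nu-1-\eta(\Delta(F))$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F$ be squarefree with roots $z_i$, and put $\delta=\prod_{i<i'}(z_i-z_{i'})/(z_1\cdots z_j)^{(j-1)/2}$. Then $\delta^2=\Delta(F)$. Since $z_i^q=1/\phi(z_i)$, we have
\begin{equation}\label{delta}
\delta^q=(-1)^{(j-1)/2}\sgn(F)\,\delta.
\end{equation}
This proves (i). The expression in (ii) is thus $6,0,0$ when $\phi$ is the identity, a transposition or a $3$-cycle. If $F$ has a double or a triple root, then all its roots lie in $U$, and the expression is $3$ or $1$.
\end{proof}

\section{Correlation distribution of $d=3(q-1)+1$}\label{sec:dis}

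The first three moments are standard.

\begin{lemma}\label{mom}
For every $s\ge2$ we have $\sum_iN_i=q^2$ and $\sum_iiN_i=\sum_ii(i-1)N_i=q^2+q$.
\end{lemma}
\begin{proof}
The first identity is clear. The second equality in (\ref{niho}) also holds for $a_0=0$, and summing it over $a_0\in\gf(q^2)$ gives $\sum_iiN_i$. For distinct $z_1,z_2\in U$ there is exactly one pair $(a,b)$ such that $z^n+az^s+bz^{s-1}+c$ vanishes at both. The pair $(c\bar b,c\bar a)$ has the same property, so $b=c\bar a$. Hence $z_1,z_2$ are roots of exactly one $F_a$, which gives the last identity.
\end{proof}

From here to the end of Section \ref{sec:N5} we take $s=3$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of a triple in $U^3$, so that $e_2=e_3\bar e_1$. The triples with $e_1=0$ are those of the form $(z,\zeta z,\zeta^2z)$ with $z,\zeta\in U$ and $\zeta^2+\zeta+1=0$. There are $(1-\leg q3)(q+1)$ of them. Every other triple is uniquely of the form $y\xi$, where $y\in U$ and $\xi$ lies in
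\[\Xi=\{\xi\in U^3:e_1(\xi)=e_2(\xi)\ne0\}.\]
Hence $\#\Xi=(q+1)^2-1+\leg q3$. The triple $y\xi$ satisfies
\begin{equation}\label{norm}
e_1e_3/\bar e_1=y^5e_3(\xi)^2.
\end{equation}
For $1\neq\chi\in\X$ define $W(\chi)=\sum_{\xi\in\Xi}\chi(e_3(\xi))^2$, and let $\Sigma=\sum_{\chi\ne1}\chi(c)^{-1}W(\chi)$.

\begin{lemma}\label{W}
If $p=3$, then $\Sigma=(\rho-1)q$. If $p\ne3$, then $\Sigma=2(\rho-1)q+\Omega$.
\end{lemma}
\begin{proof}
This is proved in Section \ref{appA}.
\end{proof}

\begin{lemma}\label{M}
The moment $\sum_ii(i-1)(i-2)N_i$ equals the number $M$ of Theorem \ref{main}.
\end{lemma}
\begin{proof}
Three distinct elements $-z_1,-z_2,-z_3$ of $U$ are roots of a common $F_a$ exactly when
\[(z^3+e_1z^2+e_2z+e_3)(z^2-e_1z+c/e_3)\]
has no linear term, that is, when $e_1e_3=c\bar e_1$. In that case $a$ is unique. Let $M_1$, $M_2$, $M_3$ count the solutions of this equation in $U^3$ with no restriction, with $z_1=z_2$, and with $z_1=z_2=z_3$. The moment is $M_1-3M_2+2M_3$. By (\ref{r}) and (\ref{norm}),
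\[M_1=\left(1-\leg q3\right)(q+1)+\#\Xi+\Sigma=q^2+\left(3-\leg q3\right)q+1+\Sigma.\]
For the triple $(1,1,x)$ with $x\ne-2$ we have $e_1e_3/\bar e_1=x^2(x+2)/(2x+1)$. This equals $x^3$ if $p=2$ and $-x^2$ if $p=3$. Hence $(M_2,M_3)$ is $(q+1+L,\rho)$ for $p\ge5$ and $(q+1,\rho)$ for $p=2$. For $p=3$ all constant triples are solutions, and $(M_2,M_3)=(2q+2-\rho,q+1)$. Now apply Lemma \ref{W}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} Solving the four equations of Lemmas \ref{mom} and \ref{M} gives $N_0,\dots,N_3$ as stated. The values of $N_4$ and $N_5$ are supplied by Theorems \ref{N4} and \ref{N5} below. By (\ref{niho}) it only remains to discard $a=0$, for which $N(0)=\rho$. \hfill$\square$

\section{Computation of $N_4$}\label{sec:N4}
If $N(a)\ge4$, then all five roots of $F_a$ lie in $U$, as their product does. Moreover, for $z_i\in U$, the polynomial $\prod_{i=1}^5(z+z_i)$ is some $F_a$ exactly when $\sum z_i=0$ and $\prod z_i=c$. For a partition $\lambda=(\lambda_1,\dots,\lambda_k)$ of $5$ put
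\[R_\lambda=\#\Big\{(z_1,\dots,z_k)\in U^k:\ \sum_i\lambda_iz_i=0,\ \prod_iz_i^{\lambda_i}=c\Big\}.\]
Then $6N_4$ and $120N_5$ count the tuples with distinct entries in $R_{2111}$ and $R_{11111}$. M\"obius inversion over set partitions gives
\begin{align}
6N_4&=R_{2111}-3R_{221}-3R_{311}+5R_{32}+6R_{41}-6R_5,\label{ie4}\\
120N_5&=R_{11111}-10R_{2111}+15R_{221}+20R_{311}-20R_{32}-30R_{41}+24R_5.\label{ie5}
\end{align}

\begin{lemma}\label{pat}
We have $R_5=R_{32}=\delta_{p,5}$ and
\[\begin{array}{c|cccc}
&R_{41}&R_{311}&R_{221}&R_{2111}\\\hline
p=2&0&(1-\leg q5)\rho&0&(1-\leg q3)(q+1)\\
p=3&\rho&q+1&\rho&3(q+1-\rho)\\
p\ge5&\delta_{p,5}&(1-\leg q5)\rho&(1-\leg q{15})\rho&q+1-H+2L
\end{array}\]
\end{lemma}
\begin{proof}
The group $U$ acts by scaling on the solutions of $\sum\lambda_iz_i=0$, and the orbit of $(z_i)$ contributes $r(\prod z_i^{\lambda_i})$ to $R_\lambda$. So we may set one variable equal to $1$. The values of $R_5,R_{32},R_{41}$ now follow from $U\cap\gf(p)=\{\pm1\}$.

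If $x,y\in U$ and $x+y\in\gf(q)^*$, then $xy=1$. So for $p\ne3$ the orbits for $R_{311}$ correspond to the $1-\leg q5$ roots of $x^2+3x+1$ in $U$. For $p\ne2$ the orbits for $R_{221}$ correspond to the $1-\leg q{15}$ roots of $2x^2+x+2$ in $U$. Each of these orbits contributes $\rho$. For $p=3$ we get $R_{311}=\sum_xr(-x^2)=q+1$, and for $p=2$ we get $R_{221}=0$.

For $R_{2111}$ we must sum $r(t)$ over the triples in $U^3$ with $e_1=-2$, where $t=e_3$. If $p=2$, these are the triples $(z,\zeta z,\zeta^2z)$, and $t=z^3$. If $p$ is odd, they are the ordered root triples in $U^3$ of
\[F(x)=x^3+2x^2-2tx-t,\qquad t\in U.\]
For $p=3$ we have $F=(x-1)(x^2+t)$. The triples arise by inserting $1$ into $(z,-z)$ in one of three places, and the three permutations of $(1,1,-1)$ arise twice. This gives $3(q+1)-3\rho$. For $p\ge5$ we have $\Delta(F)=32(t+\bar t)+61$, and $x\in U$ is a root exactly when $t=x^2(x+2)/(2x+1)$. Lemma \ref{sign}(ii) gives $R_{2111}=2(q+1+L)-(q+1)-H$.
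\end{proof}

Substituting Lemma \ref{pat} in (\ref{ie4}), and noting that $\rho=1$ when $p=2$ and $m$ is odd, we obtain the following.

\begin{theorem}\label{N4}
For every $q$ and $c$, the number $N_4$ is as stated in Theorem \ref{main}.
\end{theorem}

\section{Twisted Kloosterman sums}\label{sec:Kl}
Let $5\mid q+1$ and $1\ne\chi\in\X$. Then $\chi$ extends uniquely to a character $\theta$ of order $5$ of $\gf(q^2)^*$, and $\theta$ is trivial on $\gf(q)^*$. Define
\[K(t)=\sum_{x\bar x=t}\theta(x)\psi(x+\bar x),\qquad V_j=\sum_{t\in\gf(q)^*}K(t)^j.\]
The substitution $x\mapsto-\bar x$ shows that $K(t)$ is real. For $a\in\gf(q^2)^*$ we have
\begin{equation}\label{S}
S_\chi(a):=\sum_{z\in U}\chi(z)\psi(az+\bar a\bar z)=\theta(a)^{-1}K(a\bar a).
\end{equation}

\begin{lemma}\label{V3}
We have $V_1=q$ and $V_3=qW(\chi)$.
\end{lemma}
\begin{proof}
By Stickelberger's theorem \cite[Theorem 5.16]{FF}, $G(\theta^j)=q$ for $5\nmid j$. So $V_1=G(\theta)=q$. By (\ref{S}),
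\[(q+1)V_3=\sum_{a\ne0}\theta(a)^3S_\chi(a)^3=G(\theta^3)\sum_{z\in U^3,\ e_1\ne0}\chi(e_3)\theta(e_1)^{-3}.\]
Since $\theta(e_1)^{-3}=\theta(e_1)^2=\chi(e_1/\bar e_1)$, the last sum is $(q+1)W(\chi)$ by (\ref{norm}).
\end{proof}

\begin{theorem}\label{V5}
We have $V_5=4q^2W(\chi)-\left(3+\leg q3\right)q^3$.
\end{theorem}
\begin{proof}
We use the following results of Katz \cite[Theorems 4.1.1 and 7.4.1, Section 8.8]{Katz}. There is a lisse sheaf $\mathcal K$ of rank $2$ on $\mathbb G_m$ over $\gf(q)$, pure of weight $1$, whose Frobenius trace at $t$ is $-K(t)$. Geometrically it is the Kloosterman sheaf with characters $\theta,\theta^{-1}$. Thus inertia at $0$ acts by two mutually inverse tame characters of order $5$, inertia at $\infty$ acts irreducibly with both breaks equal to $1/2$, and $\det\mathcal K$ is geometrically trivial.

The determinant of Frobenius at $t$ is therefore independent of $t$. It equals $q$, because some $K(t)$ is real and nonzero. So $\mathcal F=\mathrm{Sym}^5\mathcal K$ has trace $-(K^5-4qK^3+3q^2K)$. Let $j:\mathbb G_m\to\bP^1$ be the inclusion.

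The image of inertia at $\infty$ is irreducible, hence finite by the local monodromy theorem. It is then a subgroup of $\mathrm{SL}_2$ of even order, so it contains $-1$. Thus $\mathcal F$ has no invariants at $\infty$, and $j_*\mathcal F$ has cohomology only in degree $1$. The Swan conductor of $\mathcal F$ at $\infty$ is at most $6\cdot\frac12=3$.

At $0$ the invariants of $\mathcal F$ form a plane, spanned by the fifth powers of the two eigenlines of inertia. Since $q\equiv-1\pmod5$, Frobenius interchanges these lines and has trace $0$ on the plane.

The Grothendieck--Ogg--Shafarevich formula now gives $\dim H^1(\bP^1_\F,j_*\mathcal F)\le3-2=1$. By Deligne \cite[Th\'eor\`eme 3.2.3]{Del} this space is pure of weight $6$. As the $V_j$ are real, the trace formula yields
\begin{equation}\label{e}
V_5-4qV_3+3q^2V_1=eq^3\qquad\text{with }e\in\{0,1,-1\}.
\end{equation}

To find $e$, reduce modulo a prime ideal above $5$. We have $K(t)^5\equiv\sum_{x\bar x=t}\psi(5(x+\bar x))$, so $V_5\equiv-1$. Also $q\equiv-1$ and $W(\chi)\equiv\#\Xi\equiv\leg q3-1$. By Lemma \ref{V3}, equation (\ref{e}) becomes $-4\leg q3\equiv-e$. Hence $e=-\leg q3$, and the theorem follows.
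\end{proof}

\section{Computation of $N_5$}\label{sec:N5}
\begin{theorem}\label{N5}
For every $q$ and $c$, the number $N_5$ is as stated in Theorem \ref{main}.
\end{theorem}
\begin{proof}
Define $S_\chi(a)$ by the sum in (\ref{S}) for all $\chi\in\X$ and $a\in\gf(q^2)$. Counting by scaling orbits, and detecting $\sum z_i=0$ with additive characters, we get
\[R_{11111}=\frac1{q^2(q+1)}\sum_{\chi\in\X}\chi(c)^{-1}\sum_{a\in\gf(q^2)}S_\chi(a)^5.\]
For $\chi\ne1$ the inner sum is $(q+1)V_5$. For $\chi=1$ we have $S_1(0)=q+1$ and the classical identity $S_1(a)=-\mathrm{Kl}(a\bar a)$ for $a\ne0$. So Theorems \ref{K3} and \ref{V5} give
\[R_{11111}=q^2+4\left(1-\leg q3\right)q+1-A_q+4\Sigma-\left(3+\leg q3\right)(\rho-1)q.\]
Substitute this, together with Lemmas \ref{W} and \ref{pat}, in (\ref{ie5}).
\end{proof}

\section{Correlation distribution of $d=s(q-1)+1$}\label{sec:s}
Now let $s\ge2$ be arbitrary. With $a,b$ indeterminates, put
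\[f=z^n+az^s+bz^{s-1}+c=(z^s+b)(z^{s-1}+a)+c-ab.\]
When $p\mid s(s-1)$, we write $\{u,v\}=\{s,s-1\}$ with $p\mid u$, and we let $\beta,\gamma$ be the coefficients of $z^u,z^v$ in $f$. Then
\begin{equation}\label{wild}
f=(z^u+\gamma)(z^v+\beta)+c-ab,\qquad f'=vz^{v-1}(z^u+\gamma).
\end{equation}
So in this case a specialization of $f$ is separable exactly when $ab\ne c$.

\subsection{The Galois group}
We denote the symmetric and alternating groups by $\mathfrak S_n$ and $\mathfrak A_n$. A primitive subgroup of $\mathfrak S_n$ contains $\mathfrak A_n$ in each of the following cases:
\begin{itemize}
\item[(G1)] it has a subgroup that fixes $n-j$ points and is transitive on the other $j$, where $1<j<n/2$ (Marggraf, see \cite[Theorem 13.5]{Wie});
\item[(G2)] it contains a transposition or a $3$-cycle (Jordan, see \cite[Theorem 13.3]{Wie}), or a nontrivial cycle with at least three fixed points (Jones \cite{Jones}).
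\end{itemize}

\begin{lemma}\label{gal}
The Galois group $\mathcal G$ of $f$ over $\F(a,b)$ contains $\mathfrak A_n$. It equals $\mathfrak S_n$ if $p\nmid s(s-1)$, and also if $p=2$ and $s\le3$.
\end{lemma}
\begin{proof}
The polynomial $f$ is irreducible and $f'\ne0$, so it is separable. Any two distinct nonzero roots can be prescribed, and they determine $(a,b)$. So the variety of ordered pairs of distinct roots is irreducible, and $\mathcal G$ is $2$-transitive. This settles $s=2$. For $s\ge3$ we verify (G1) with $j=s-1$ by specializing $f$ to a separable polynomial over $\F((t))$.

If $p\nmid s-1$, take $a=t^{-n}$ and $b=t^{1-n}$. The Newton polygon shows $s-1$ roots of valuation $2$, one of valuation $1$, and $s-1$ of valuation $-n/(s-1)$. The first $s$ roots are simple and lie in $\F((t))$ by Hensel's lemma. The others are the roots of a separable irreducible factor, as $\gcd(n,s-1)=1$.

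If $p\mid s-1$, take $a=t^{-1}$ and $b=0$. There are two irreducible factors, of degrees $s$ and $s-1$. The first is tame, so it defines a cyclic extension of degree $s$. The second stays irreducible over this extension because $\gcd(s,s-1)=1$. So (G1) applies in both cases.

Finally we exhibit a specialization $f_0$ with one double root and $n-2$ simple roots. If $p\nmid s(s-1)$, take $f_0=(z^s-x^s)(z^{s-1}-x^{s-1})$ with $x^n=c$. If $p=2$ and $s=3$, take a general point of $ab=c$. Then $f_0+tz^{s-1}$ is separable over $\F((t))$, with $n-2$ linear factors and one quadratic factor which is Eisenstein after a translation. So $\mathcal G$ contains a transposition.
\end{proof}

\begin{lemma}\label{par}
Suppose $p\mid s(s-1)$ and $u\ge3$. If $\varepsilon\ne0$, then $\sgn(F_a)=\varepsilon$ for all $a\in\gf(q^2)\setminus U$. If $\varepsilon=0$, then $\sum_{a\notin U}\sgn(F_a)=O(q)$.
\end{lemma}
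\begin{proof}
This is proved in Section \ref{appB}.
\end{proof}

\subsection{The frequencies}
Let $Y$ be the variety over $\F$ of tuples $(z_1,\dots,z_n)$ with distinct entries such that $\prod(z-z_i)$ has the form $f$. It is an \'etale $\mathfrak S_n$-cover of an open subset of the $(a,b)$-plane, with $[\mathfrak S_n:\mathcal G]\le2$ components. Cohomology below is $\ell$-adic.

\begin{lemma}\label{alb}
If $p\nmid s(s-1)$, then $H^3_c(Y)$ has weights at most $2$.
\end{lemma}
\begin{proof}
Here $p$ is odd and $Y$ is irreducible. Let $\overline Y$ be the normalization of $\bP^1\times\bP^1$ in the function field of $Y$. Let $\Gamma\subset\bP^1\times\bP^1$ be the closure of $ab=c$, an ample curve. At the generic point of $\Gamma$ the polynomial $f=(z^s+c/a)(z^{s-1}+a)$ is separable and splits over $\F(a^{1/(s(s-1))})$. Hence all curves of $\overline Y$ above $\Gamma$ are rational.

We claim that $\overline Y$ is smooth at every point above $\Gamma$. At a finite point of $\Gamma$, either $f$ is separable and the cover is \'etale, or $f$ has a single double root. In the latter case, over the completed local ring, $f$ is a product of linear factors and one quadratic factor. By the Eisenstein property used above, the discriminant of this factor is part of a regular system of parameters. Adjoining its square root gives a regular ring.

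At $(\infty,0)$ put $a=t^{-s(s-1)}$. The substitutions $z=t^{-s}y$ and $z=t^{s-1}y$ and Hensel's lemma give $s-1$ and $s$ roots with $y\in\F[[t,b]]$. So the completed local rings of $\overline Y$ there have the form $\F[[t^j,b]]$. The point $(0,\infty)$ is symmetric under $z\mapsto1/z$. This proves the claim.

Let $\widetilde Y\to\overline Y$ be a projective resolution which is an isomorphism over the smooth locus. The pullback $D$ of $\Gamma$ has $D^2>0$. Its components are rational, so the Albanese map of $\widetilde Y$ contracts them. If $\Theta$ is the pullback of an ample divisor on the Albanese variety, then $\Theta\cdot D=0$ and $\Theta^2\ge0$. By the Hodge index theorem $\Theta$ is numerically trivial, so the Albanese variety is zero. Hence $H^1(\widetilde Y)=0$, and $H^3(\widetilde Y)=0$ by duality. Therefore $H^3_c(Y)$ is a quotient of $H^2(\widetilde Y\setminus Y)$, which has weight $2$.
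\end{proof}

\noindent{\bf Proof of Theorem \ref{asym}.} We may assume that $q$ is large in terms of $s$. Only $O(q)$ of the $F_a$ have vanishing discriminant, and we may ignore them. For $\sigma\in\mathfrak S_n$ let
\[Y_\sigma=\{(z_i)\in Y:\ \phi(z_i)=z_{\sigma(i)}\text{ for all }i\}.\]
The map $\phi$ acts on $Y$ and covers $(a,b)\mapsto(cb^q,ca^q)$, whose fixed points are the pairs $(a,c\bar a)$ with $a\in\gf(q^2)$. So the number of squarefree $F_a$ with $N(a)=i$ is $\frac1{n!}\sum\#Y_\sigma$, summed over the $\sigma$ with exactly $i$ fixed points.

The set $Y_\sigma$ consists of the rational points of a form of $Y$ over $\gf(q)$, so the Lefschetz trace formula applies. The sum of the Betti numbers of $Y$ is bounded in terms of the number and degrees of its equations and the number of variables \cite{KatzB}, hence in terms of $s$. The Frobenius eigenvalues on $H^j_c$ have absolute value at most $q^{j/2}$ \cite{Del}. The trace on $H^4_c$ is $q^2$ times the number of stable components. If there are two components, odd permutations interchange them. Thus
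\begin{equation}\label{cheb}
\#Y_\sigma=(1+\varepsilon'\sgn\sigma)q^2+O(q^{3/2}),
\end{equation}
where $\varepsilon'\in\{0,\pm1\}$ is independent of $\sigma$, and $\varepsilon'=0$ if $\mathcal G=\mathfrak S_n$. By Lemma \ref{alb} the error is $O(q)$ when $p\nmid s(s-1)$.

In the cases where Lemma \ref{gal} gives $\mathcal G=\mathfrak S_n$, we have $\varepsilon'=0=\varepsilon$. In the other cases (\ref{cheb}) gives $\sum_{a\notin U}\sgn(F_a)=\varepsilon'q^2+O(q^{3/2})$, so $\varepsilon'=\varepsilon$ by Lemma \ref{par}. Finally, there are $j!\sum_{k\le j}(-1)^k/k!$ derangements of $j$ letters, and their signs add up to $(-1)^{j-1}(j-1)$. Taking $j=n-i$ gives $\pi_i$. \hfill$\square$

\subsection{The set of values}
No permutation has exactly $n-1$ fixed points, so $N_{n-1}$ needs separate treatment.

\begin{lemma}\label{top}
Let $s\ge3$ and $p\nmid s(s-1)$. Put $e=\eta(-2)$ if $s$ is even and $p\mid n$, and $e=0$ otherwise. Then $N_{n-1}=(1+e)q/(n-2)!+O(q^{1/2})$, and $N_{n-1}=0$ if $e=-1$.
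\end{lemma}
\begin{proof}
For each $x\in U$ exactly one $F_a$ has a multiple root at $x$. With $t=cx^{-n}$, it is given by
\[x^{-n}F_a(xz)=f_t(z):=z^{s-1}(z^s-sz+s-1)+t\big((s-1)z^s-sz^{s-1}+1\big).\]
Write $g_t=f_t/(z-1)^2=P+tQ$. Then $N_{n-1}$ is the number of $x\in U$ for which $g_t$ has $n-2$ distinct roots in $U\setminus\{1\}$. We have $P(1)=Q(1)=s(s-1)/2\neq0$, so $g_t(1)=0$ only for $t=-1$.

A common root of $P$ and $Q$ would satisfy $z^{\pm s}=sz^{\pm1}-s+1$ for both signs. Multiplying these equations gives $z=1$. So $P,Q$ are coprime, and the Galois group $\mathcal G_1$ of $g_t$ over $\F(t)$ is transitive. The nonzero roots of $P$ are simple, so inertia at $t=0$ gives an $(s-1)$-cycle. The support of a cycle is contained in a block or is a union of blocks. As $s-1$ is prime to $n-2=2s-3$ and exceeds half of it, $\mathcal G_1$ is primitive. By (G2) it contains $\mathfrak A_{n-2}$, and it equals $\mathfrak S_{n-2}$ if $s$ is odd.

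Suppose $p\nmid n$. The fibres of $-P/Q$ over $0$ and $\infty$ contribute only $2s-4$ of the $4s-8$ required by the Riemann--Hurwitz formula. So $g_t$ has a multiple root for some $t\in\F^*$. Write $f_t=z^n+a'z^s+b'z^{s-1}+t$, $\ell_1=(s-1)a'z+sb'$ and $\ell_2=sa'z+(s-1)b'$. Since
\[nf_t-zf_t'=z^{s-1}\ell_1+nt,\qquad f_t'=z^{s-2}(nz^s+\ell_2),\]
$\gcd(f_t,f_t')$ divides $n^2tz-\ell_1\ell_2$, a nonzero polynomial of degree at most $2$. Hence $g_t$ has one double root and no other multiple root. Inertia there is a transposition, and $\mathcal G_1=\mathfrak S_{n-2}$.

Suppose $p\mid n$ and $s$ is even. Then $f_t'=-\frac{1+t}4z^{s-2}(z-1)$, so $g_t'=-\frac{1+t}4z^{s-2}/(z-1)$ at the roots of $g_t$ when $t\ne-1$. Using $g_t(0)=t$ and $g_t(1)=-(1+t)/8$, we find
\[\Delta(g_t)=-2\left(\frac{t+t^{-1}+2}{16}\right)^{s-2}.\]
By Lemma \ref{sign}(i), $\sgn(g_t)=e$ for all $t\in U\setminus\{-1\}$. In particular $N_{n-1}=0$ if $e=-1$.

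The Galois group over $\F(x)$ is a normal subgroup of odd index in $\mathcal G_1$. Since $\mathcal G_1$ is symmetric, or alternating of degree at least $5$, this subgroup is $\mathcal G_1$ itself. Apply the argument for (\ref{cheb}) to the curve of tuples consisting of $x$ and an ordering of the roots of $g_t$. Its twist by $\sigma\in\mathfrak S_{n-2}$ has $(1+e'\sgn\sigma)q+O(q^{1/2})$ points, and the above shows that $e'=e$ for large $q$. Take $\sigma=1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{spec}.} For $j\ge4$ there are derangements of $j$ letters of both signs. So $\pi_i=0$ exactly when $i=n-1$, or $\varepsilon=1$ and $i=n-2$, or $\varepsilon=-1$ and $i\in\{n-3,n\}$. All other values occur for large $q$ by Theorem \ref{asym}. If $p\nmid s(s-1)$, Lemma \ref{top} completes the proof.

Let $p\mid s(s-1)$ and $i\in\mathcal E$. Permutations with $n$, $n-2$ and $n-3$ fixed points have signs $1$, $-1$ and $1$. So by Lemma \ref{par} no squarefree $F_a$ has $N(a)=i$. By (\ref{wild}), any other $F_a$ has at most $n-(u-u')$ distinct roots, where $u'$ is the part of $u$ prime to $p$. Here $u-u'\ge2$, since $u\ge3$. If $2p\mid u$, then $u-u'\ge3$, with equality only for $(p,u)=(2,4)$. By hypothesis this forces $s=5$ and $\varepsilon=1$. In every case $N(a)<\min\mathcal E$. \hfill$\square$

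\section{Concluding remarks}\label{sec:con}
The correlation distribution of $3(p^m-1)+1$ is now known for all $p$, $m$ and $l$. For every fixed $s$ we have found the limiting distribution and, for large $q$, the exact set of values. Two questions remain. We have not obtained exact frequencies for $s\ge4$, where we know of a formula for all $m$ only when $(p,s)=(2,4)$ \cite{XY4}. We also do not know whether the error in Theorem \ref{asym} is always $O(q)$ when $p\mid s(s-1)$. The proof of Lemma \ref{alb} fails there because the cover is wildly ramified along $ab=c$.

\section{Appendix: a pencil of curves and a discriminant}\label{app}

\subsection{Proof of Lemma \ref{W}}\label{appA}
By Lemma \ref{V3}, $W(\chi)$ is essentially a third moment of twisted Kloosterman sums. Evans \cite{Evans} related moments of this kind to values ${}_3F_2(1/4)$ over finite fields, a family of which Evans and Greene \cite{EG} evaluated by Jacobi sums in odd characteristic. We need a version for $U$ in all characteristics, and we prove it directly.

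We may assume $5\mid q+1$. Let $1\ne\chi\in\X$, and for $\mu\in U$ put
\[T(\mu)=\#\{\xi\in U^3:e_1=e_2,\ e_3=\mu\}.\]
The triples with $e_1=0$ contribute a multiple of $\sum_z\chi(z)^6=0$, so
\[W(\chi)=\sum_{\mu\in U}\chi(\mu)^2\big(T(\mu)-q-1\big).\]
The conditions on $\xi$ are equivalent to
\begin{equation}\label{C}
\xi_1\xi_2\xi_3=\mu,\qquad(1-\xi_1)(1-\xi_2)(1-\xi_3)=1-\mu.
\end{equation}
For $\mu=1$ the solutions are the permutations of $(1,z,z^{-1})$, so $T(1)=3q+1$. From now on $\mu\ne1$.

\emph{The case $p=3$.} We count the root triples of $F=x^3-wx^2+wx-\mu$, where $w$ runs over the $q$ solutions of $w=\mu\bar w$. Each $x\in U\setminus\{1\}$ is a root for exactly one $w$, and $1$ is never a root. Also $\Delta(F)=w^3(w-1-\mu)/\mu^2$. Lemma \ref{sign}(ii) gives $T(\mu)=q-\sum_w\eta(\Delta(F))$. If $\mu=-1$, then $\Delta(F)=(w^2)^2$ with $w^2\in\gf(q)$, so $T(-1)=1$. Otherwise $w=(1+\mu)y$ with $y\in\gf(q)$, and $T(\mu)=q-\sum_y\eta(y(y-1))=q+1$. Hence $W(\chi)=2q-q=q$.

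\emph{The case $p\ne3$.} The equations (\ref{C}) define the intersection $C$ of two divisors of type $(1,1,1)$ in $(\bP^1)^3$. The only points of $C$ with a coordinate in $\{0,1,\infty\}$ are the six permutations of $(0,1,\infty)$, and the divisors meet transversally there. At any other point, proportionality of the logarithmic gradients $(1/\xi_i)$ and $(1/(\xi_i-1))$ forces $\xi_1=\xi_2=\xi_3$. Then $e_1=e_2$ gives $3\xi_1=3\xi_1^2$, which is impossible. So $C$ is a smooth curve. It is connected, being an intersection of ample divisors, and has genus one by adjunction. The number $T(\mu)$ counts the fixed points on $C$ of $\phi$, acting on each coordinate.

With indices modulo $3$, put
\[Q_i=\frac{\xi_i(1-\xi_{i+1})}{1-\mu},\qquad B=\frac\mu{(1-\mu)^2}\in\gf(q)^*.\]
This gives a map $\pi$ from $C$ to the smooth projective cubic with affine equations
\[E:\quad Q_1+Q_2+Q_3=0,\qquad Q_1Q_2Q_3=B.\]
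On $C$ we have $\xi_3\big(1-(1-\mu)Q_1\big)=(1-\mu)Q_3+\mu$, and the cyclic shifts of this identity. The factor on the left does not vanish identically, for otherwise cyclic symmetry would give $(1-\mu)\sum Q_i=3\ne0$. So $\pi$ is birational, hence an isomorphism.

Let $\iota$ interchange $\xi_1,\xi_3$ and let $\iota'$ interchange $Q_2,Q_3$. If $\xi'=\phi(\xi)$, then $Q_i(\xi)^q=\xi'_{i+2}(1-\xi'_{i+1})/(1-\mu)$. This says that
\[\mathrm{Fr}\circ\pi=\iota'\circ\pi\circ\iota\circ\phi,\]
where $\mathrm{Fr}$ is the $q$-power Frobenius of $E$. Now $\iota$ and $\iota'$ are the involutions of the degree two maps $\xi_2$ and $Q_1$ to $\bP^1$. So each has the form $P\mapsto P_0-P$ in the group law. Thus $\pi\phi\pi^{-1}$ is $\mathrm{Fr}$ followed by a translation, and it has $\deg(1-\mathrm{Fr})=\#E(\gf(q))$ fixed points.

The curve $E$ has three rational points at infinity. Writing its affine points as $w(x,1-x,-1)$, we obtain
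\[T(\mu)=q+1+\sum_\omega\omega(B)^{-1}\sum_{x\ne0,1}\omega(x(1-x))=q+1+\sum_\omega\omega(B)^{-1}g(\omega)^3/q,\]
where $\omega$ runs over the characters of order $3$ of $\gf(q)^*$. If $q\equiv2\pmod3$ there are none, and $W(\chi)=2q$.

Let $q\equiv1\pmod3$. The element $y=1/(1-\mu)$ runs over the solutions of $y+\bar y=1$, and $B=-y\bar y$, $\mu=-\bar y/y$. With $\theta$ as in Section \ref{sec:Kl}, this gives
\[\chi(\mu)^2\omega(B)^{-1}=\theta(y)\,\omega(y\bar y)^{-1}=:\kappa(y).\]
As $\omega$ varies, $\kappa$ runs over the two characters of order $15$ that extend $\chi$. The restriction of $\kappa$ to $\gf(q)^*$ is $\omega$, so $\sum_{y+\bar y=1}\kappa(y)=G(\kappa)/g(\omega)$. Hence $W(\chi)=2q+\sum_\kappa J(\kappa)$.

In all cases the lemma follows from $\sum_{\chi\ne1}\chi(c)^{-1}=\rho-1$. \hfill$\square$

\subsection{Proof of Lemma \ref{par}}\label{appB}
Put $t=a\bar a\ne1$ and $\lambda=\beta\gamma-c=c(t-1)$, so that $F_a=(z^u+\gamma)(z^v+\beta)-\lambda$. The next computation is also valid in characteristic $0$. At a root $z_i$ of $F_a$,
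\[F_a'(z_i)=vz_i^{v-1}(z_i^u+\gamma)\Big(1+\frac uvh_i\Big),\qquad h_i=\frac{z_i^{u-v}(z_i^v+\beta)^2}\lambda.\]
We have $\prod z_i=-c$, and the resultant $\prod(z_i^u+\gamma)$ equals $\lambda^u$. Therefore
\begin{equation}\label{disc}
\Delta(F_a)=(-1)^{s-1}v^n(1-t)^u\prod_i\Big(1+\frac uvh_i\Big).
\end{equation}

If $p$ is odd, then $u=0$ and $v=\pm1$ in $\gf(p)$, and (\ref{disc}) reduces to $(t-1)^u$. Lemma \ref{sign}(i) gives $\sgn(F_a)=(-1)^{s-1}\eta(t-1)^u$. For even $u$ this is $\varepsilon$. For odd $u$ its sum over $a$ is $\pm q$.

If $p=2$, we lift to characteristic $0$, following Swan \cite{Swan}. Replace the coefficients of $F_a$ by their Teichm\"uller lifts. The roots lift to an unramified extension of $\mathbb Q_2$, and (\ref{delta}) holds with the $q$-th power replaced by the Frobenius automorphism. So $\sgn(F_a)=(-1)^{s-1}$ exactly when the lifted $\Delta(F_a)$ is a square in the unramified ring $\mathbb Z_q$ with residue field $\gf(q)$.

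Let $P_j=\sum z_i^j$. Here $u\ge4$ and $v\ge3$, so $P_{\pm1}=P_{\pm2}=0$. Taking the logarithm of
\[\prod_i(1-z_iX)=(1+\beta X^v)(1+\gamma X^u)-\lambda X^n\]
gives
\[P_u=-u\gamma,\qquad P_{2u}=u\gamma^2,\qquad P_n=n\lambda,\qquad P_{2n}=n\lambda^2+2n\lambda\beta\gamma.\]
Put $y=\beta\gamma/\lambda=t/(t-1)$. Modulo $4$ we obtain
\[\sum_ih_i=\frac{P_n+2\beta P_u}\lambda\equiv n,\qquad \sum_ih_i^2\equiv\frac{P_{2n}+2\beta^2P_{2u}}{\lambda^2}\equiv n+2y.\]
Hence $\sum_{i<j}h_ih_j\equiv\binom n2+y\pmod2$. Since $v^2\equiv1\pmod8$, equation (\ref{disc}) becomes
\[\Delta(F_a)\equiv(1-t)^u\left((-1)^{s-1}(v+un)+u^2\Big(\tbinom n2+y\Big)\right)\pmod8.\]

If $4\mid u$, the second factor is congruent to $(-1)^{s-1}n\equiv1\pmod8$. So $\Delta(F_a)$ is a square, and $\sgn(F_a)=(-1)^{s-1}=\varepsilon$.

If $u\equiv2\pmod4$, then $\Delta(F_a)/\Delta(F_0)\equiv(1-t)^u(1+4y)\pmod8$. The unit $1+4y$ is a square in $\mathbb Z_q$ exactly when the reduction of $y$ has absolute trace $0$. Thus
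\[\sgn(F_a)=\sgn(F_0)\,\psi\left(\frac{a\bar a}{a\bar a+1}\right).\]
For $a\notin U\cup\{0\}$, the argument of $\psi$ takes each value in $\gf(q)\setminus\{0,1\}$ exactly $q+1$ times. So the sum over $a$ is $O(q)$. \hfill$\square$

\end{document}
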